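\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\rg}{\mathfrak r}\newcommand{\ag}{\mathfrak a}\newcommand{\ngo}{\mathfrak n}
\newcommand{\zg}{\mathfrak z}\newcommand{\vg}{\mathfrak v}\newcommand{\ug}{\mathfrak u}
\newcommand{\mg}{\mathfrak m}\newcommand{\bg}{\mathfrak b}\newcommand{\wg}{\mathfrak w}
\newcommand{\ggo}{\mathfrak g}\newcommand{\sg}{\mathfrak s}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\Sl}{\mathrm{SL}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{teointro}{Theorem}
\newtheorem*{GC}{Goldberg's conjecture}
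\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Homogeneous almost K\"ahler Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify homogeneous almost K\"ahler Einstein manifolds of any dimension, in terms of explicit Lie-theoretic data extending Pyatetskii-Shapiro's normal $j$-algebras. From this we obtain the complete list of Einstein symmetric spaces of non-compact type which carry a homogeneous almost K\"ahler structure. We also show that complex hyperbolic spaces are the only negatively curved examples, and that there are examples with generic holonomy.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

An almost Hermitian manifold $(M,g,J)$ is \emph{almost K\"ahler} if the form $\omega=g(J\cdot,\cdot)$ is closed. We call it \emph{homogeneous} if it is connected and the isometries preserving $J$ act transitively. Much of the interest in the case where $g$ is Einstein, $\Ric=cg$, comes from the following problem \cite{Gol}.

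\begin{GC}
A compact almost K\"ahler Einstein manifold is K\"ahler.
\end{GC}

Compactness cannot be dropped, not even for homogeneous manifolds (see the survey \cite{AD}). Our purpose is to describe all the ways in which the statement fails under homogeneity.

Nothing new happens when $c\geq 0$. If $c>0$ then $M$ is compact, hence K\"ahler by Sekigawa's theorem \cite{Sek}. If $c=0$ then $M$ is flat by \cite{AK}, and flat almost K\"ahler manifolds are K\"ahler (see \cite{AD}). We may therefore assume that $\Ric=-g$.

In this case the K\"ahler examples are the bounded homogeneous domains, which Pyatetskii-Shapiro described by means of normal $j$-algebras \cite{PS}. Non-K\"ahler examples go back to Alekseevskii's work on quaternion-K\"ahler solvmanifolds (see \cite{Al75,AD}). Apostolov, Dr\u aghici and Moroianu \cite{ADM} found examples in every even dimension $\geq 6$, by reversing the complex structure of a bounded homogeneous domain along a distribution. In the other direction, B\"ohm and Lafuente's proof of the Alekseevskii conjecture \cite{BL} reduces the problem to solvable Lie groups. To the best of our knowledge, it was not known which Einstein solvmanifolds actually occur, even among symmetric spaces.

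We need some terminology. A metric Lie algebra $\rg$ is \emph{admissible} if it is an orthogonal sum $\rg=\ag\oplus\ngo$ of an abelian subalgebra and a nilpotent ideal, each operator $\ad A|_\ngo$, $A\in\ag$, is normal, and its symmetric part $S(A)$ is positive definite for some $A$. A \emph{tower} is an admissible algebra with an orthogonal decomposition into $\ad(\ag)$-invariant subspaces
\[
\ngo=\ngo_1\oplus\dots\oplus\ngo_k,\qquad \ngo_i=\vg_i\oplus\zg_i,\qquad d_i=\dim\zg_i\in\{1,2\},
\]
and pairwise orthogonal vectors $\gamma_1,\theta_1,\dots,\gamma_k,\theta_k\in\ag$, such that:
\begin{itemize}
\item[(T1)] Each $A\in\ag$ acts on $\zg_i\simeq\RR$ or $\CC$ as the scalar $\la\gamma_i,A\ra+\sqrt{-1}\,\la\theta_i,A\ra$. Here $\theta_i=0$ if $d_i=1$, and $|\theta_i|=|\gamma_i|$ if $d_i=2$.
\item[(T2)] The operator $S(\gamma_i)/|\gamma_i|^2$ equals $1$ on $\zg_i$, $\tfrac12$ on $\vg_i$, and $0$ on $\ngo_{i+1}\oplus\dots\oplus\ngo_k$.
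\item[(T3)] For $Z\in\zg_i$, the map $j(Z)\in\End(\vg_i)$ given by $\la j(Z)X,Y\ra=\la[X,Y],Z\ra$ satisfies $j(Z)^2=-|\gamma_i|^2|Z|^2I$.
\end{itemize}
Thus each $\ngo_i$ is abelian or, up to scaling, of Heisenberg type in the sense of Kaplan. The sum $\ngo_{<i}=\ngo_1\oplus\dots\oplus\ngo_{i-1}$ is an ideal, and we denote by $\rho_i$ the adjoint action of $\ngo_i$ on it. We say that the tower is \emph{balanced} if:
\begin{itemize}
\item[(B1)] $\la A,A\ra=\tr S(A)^2$ for all $A\in\ag$.
\item[(B2)] $\sum_a[\rho_iZ_a,(\rho_iZ_a)^t]=2d_i\,S(\gamma_i)$ on $\ngo_{<i}$, where $\{Z_a\}$ is an orthonormal basis of $\zg_i$.
\item[(B3)] All unit vectors $X\in\ngo_i$ have the same Hilbert--Schmidt norm $|\rho_iX|$.
\end{itemize}
For $d_i=1$, condition (B2) says that $\rho_iZ$, its transpose and $S(\gamma_i)$ define a representation of $\mathfrak{sl}_2(\RR)$. Finally, let $\ag_0$ be the orthogonal complement in $\ag$ of all the $\gamma_i$ and $\theta_i$.

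\begin{teointro}\label{main}
Up to isomorphism, the homogeneous almost K\"ahler manifolds with $\Ric=-g$ are precisely the following left-invariant structures on simply connected Lie groups. The metric Lie algebra is an even-dimensional balanced tower, and
\begin{equation}\label{omega}
\omega(X,Y)=\sum_{i=1}^k\la \zeta_i,[X,Y]\ra+\omega_0(X,Y),
\end{equation}
where $\zeta_i\in\zg_i$ is any vector of length $1/|\gamma_i|$, and $\omega_0$ is the form of any orthogonal complex structure on $\ag_0$, extended by zero.
\end{teointro}

For symmetric spaces the answer can be made completely explicit.

\begin{teointro}\label{mainsym}
Let $M=G_1/K_1\times\dots\times G_s/K_s$ be an Einstein symmetric space of non-compact type, with each $G_m$ simple. Then $M$ admits a compatible homogeneous almost K\"ahler structure if and only if every $G_m$ appears, up to local isomorphism, in Table \ref{ta}, and $e(G_1)+\dots+e(G_s)$ is even and non-negative.
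\end{teointro}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|}
\hline
$G$ & $e(G)$\\ \hline
Of Hermitian type & $0$\\ \hline
$\Sl_n(\RR)$ & $\lfloor (n-1)/2\rfloor$\\ \hline
$\SO_0(p,q)$, $p\le q$, $p$ even & $0$\\ \hline
$\SO_0(p,q)$, $p\le q\le p+2$, $p$ odd & $p+1-q$\\ \hline
$G_{2(2)}$, $F_{4(4)}$, $E_{6(2)}$, $E_{7(7)}$, $E_{7(-5)}$, $E_{8(8)}$, $E_{8(-24)}$ & $0$\\ \hline
$E_{6(6)}$ & $2$\\ \hline
$\Sl_n(\CC)$ & $0$ ($n$ odd), $-1$ ($n$ even)\\ \hline
$\SO_{2r}(\CC)$, $r\geq3$ odd & $2-r$\\ \hline
$E_6(\CC)$ & $-2$\\ \hline
Any other complex simple group, of rank $r$ & $-r$\\ \hline
\end{tabular}
\medskip
\caption{Possible factors of a homogeneous almost K\"ahler Einstein symmetric space.}\label{ta}
\end{table}

For instance, $\Sl_5(\RR)/\SO(5)$, $\Sl_3(\CC)/\mathrm{SU}(3)$ and $\RR H^3\times\Sl_3(\RR)/\SO(3)$ are almost K\"ahler Einstein manifolds. Two further consequences of Theorem \ref{main} are the following.

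\begin{corollary}\label{correg}
Let $(M,g,J)$ be a homogeneous almost K\"ahler Einstein manifold.
\begin{itemize}
\item[(i)] If its sectional curvature is negative, then it is a complex hyperbolic space with its K\"ahler structure.
\item[(ii)] If $\dim M\le 6$ and $J$ is not integrable, then $(M,g)$ is homothetic to $\SO_0(2,3)/\SO(2)\times\SO(3)$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{corhol}
For every $n\geq10$ with $n\equiv2\pmod 4$, there is a homogeneous almost K\"ahler Einstein $n$-manifold with holonomy group $\SO(n)$.
\end{corollary}

\begin{remark}
Homogeneity always refers to the pair $(g,J)$. We make no claim about non-invariant almost complex structures compatible with a homogeneous metric.
\end{remark}

The proof of Theorem \ref{main} removes one $\ngo_i$ at a time, by reduction along a minimal ideal. This scheme is borrowed from the theories of normal $j$-algebras \cite{PS} and of symplectic Lie algebras (see \cite{BC}). In the K\"ahler case, the eigenvalues $1,\frac12,0$ in (T2) are a consequence of integrability. The main point here is that the Einstein equation forces the same values. To see this, we test the Ricci operator against suitable endomorphisms, in the manner of Heber \cite{Heb} and Lauret \cite{La10,La11}, and assemble the resulting estimates into a sum of squares (Proposition \ref{key}).

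Section \ref{pre} collects the background. Theorem \ref{main} is proved in Sections \ref{sec-ein} and \ref{sec-symp}, Theorem \ref{mainsym} in Section \ref{sec-sym}, and the corollaries in Section \ref{sec-cor}.

\section{Preliminaries}\label{pre}

\subsection{Einstein solvmanifolds}

By \cite{BL}, a connected homogeneous Einstein manifold of negative scalar curvature is diffeomorphic to a Euclidean space. This has the following consequence (compare \cite{GW,Jab}).

\begin{lemma}\label{solv}
A homogeneous almost K\"ahler manifold with $\Ric=-g$ is isomorphic to a left-invariant structure on a simply connected solvable Lie group.
\end{lemma}

\begin{proof}
Let $G$ be the identity component of the group of isometries preserving $J$. A central element of its Lie algebra $\ggo$ is a Killing field of constant length, so it vanishes by Bochner's formula. The center $C$ of $G$ is thus discrete, and it acts freely and properly. As $M/C$ is homogeneous and Einstein, it is simply connected by \cite{BL}. Hence $C$ is trivial and $G$ is linear.

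A Levi subgroup of $G$ therefore has an Iwasawa decomposition $KAN$ with $K$ compact. Since $M$ is contractible, the isotropy groups are maximal compact in $G$, so $K$ fixes a point. It follows that the solvable group $R_1=AN\cdot\mathrm{Rad}(G)$ is transitive.

Elements of $[\rg_1,\rg_1]$ act nilpotently on $\ggo$, and elements of an isotropy algebra act semisimply. So the isotropy algebra of $\rg_1$ meets $[\rg_1,\rg_1]$ trivially, and has a complement $\rg\supset[\rg_1,\rg_1]$. The corresponding subgroup has an open orbit, hence is transitive. It is simply transitive because $M$ is simply connected.
\end{proof}

Let $\rg$ be admissible, and write $\ad A|_\ngo=S(A)+K(A)$. All the $S(A)$ and $K(A)$ are derivations and commute with each other. They preserve every $\ad(\ag)$-invariant subspace and its orthogonal complement. Define $H_0\in\ag$ by $\la H_0,A\ra=\tr S(A)$, and let $\Ric_\ngo$ be the Ricci operator of $\ngo$.

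\begin{theorem}[{\cite{Heb,La10}; see \cite[\S4]{La11}}]\label{HL}
A metric solvable Lie algebra satisfies $\Ric=-g$ if and only if it is admissible, {\rm(B1)} holds, and
\begin{equation}\label{ein}
\Ric_\ngo=-I+S(H_0).
\end{equation}
In that case $S(H_0)$ is positive definite.
\end{theorem}

Replacing $\ad A|_\ngo$ by $S(A)$ gives a completely solvable metric Lie algebra $\sg$, which we call the \emph{real part} of $\rg$. The two simply connected groups are isometric: the first one acts simply transitively on the second, by left translations composed with automorphisms in $\exp K(\ag)$. Moreover, isometric simply connected completely solvable groups have isometrically isomorphic Lie algebras (see \cite{Al71,GW}).

\subsection{The Ricci operator of a nilpotent Lie algebra}

Endomorphisms carry the inner product $\la B,C\ra=\tr BC^t$, for which
\begin{equation}\label{comm}
\la T,[C,C^t]\ra=\la[T,C],C\ra,\qquad
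\la[B,B^t],[C,C^t]\ra=|[B^t,C]|^2-|[B,C]|^2.
\end{equation}
Let $\{e_p\}$ be an orthonormal basis of $\ngo$ and $\mu$ its bracket. Put $\pi(E)\mu=E\mu-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)$. Then (see \cite{La11})
\begin{align}
\la\Ric_\ngo X,Y\ra&=\tfrac14\sum_{p,q}\la[e_p,e_q],X\ra\la[e_p,e_q],Y\ra-\tfrac12\la\ad X,\ad Y\ra,\label{ric}\\
\la\Ric_\ngo,E\ra&=\tfrac14\la\pi(E)\mu,\mu\ra.\label{mm}
\end{align}
In particular, $\Ric_\ngo$ commutes with symmetric derivations, and
\begin{equation}\label{der}
\la\Ric_\ngo,[D,D^t]\ra=\tfrac14|\pi(D^t)\mu|^2\geq0\qquad\text{for every derivation }D.
\end{equation}

\subsection{Towers}\label{towers}

Let $\zg,\vg\subset\ngo$ be $\ad(\ag)$-invariant subspaces such that $S(A)=\la\gamma,A\ra$ on $\zg$ for all $A$. Define $j(Z)\in\End(\vg)$ as in (T3), and assume that it is invertible for some $Z\in\zg$. Then $\dim\vg=2l$ is even. Since $S(A)$ is a derivation, $S(A)j(Z)+j(Z)S(A)=\la\gamma,A\ra j(Z)$, and so
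\begin{equation}\label{trace}
\tr S(A)|_{\vg}=l\,\la\gamma,A\ra.
\end{equation}
In a tower we write $\dim\vg_i=2l_i$, and this gives
\begin{equation}\label{H0}
H_0=\sum_i(d_i+l_i)\gamma_i.
\end{equation}

By (T2), $\ngo_{\geq i}$ is the common kernel of $S(\gamma_1),\dots,S(\gamma_{i-1})$. It is thus a subalgebra, graded by $S(\gamma_i)$. It follows that $\ngo_{<i}$ is an ideal and that
\begin{equation}\label{brackets}
[\vg_i,\vg_i]\subset\zg_i,\qquad[\ngo_{>i},\vg_i]\subset\vg_i,\qquad[\ngo_{\geq i},\zg_i]=0.
\end{equation}
For the last relation, the grading gives $[\ngo_{\geq i},\zg_i]\subset\zg_i$. But a positive definite $S(A)$ is scalar on $\zg_i$, while brackets with $\ngo$ raise its eigenvalues.

\section{Proof of Theorem \ref{main}: the Einstein condition}\label{sec-ein}

We start with the estimate which takes the place of integrability.

\begin{proposition}\label{key}
Let $\rg$ be admissible with $\Ric=-g$, and let $\ngo=\ug\oplus\zg\oplus\vg\oplus\mg$ be an orthogonal $\ad(\ag)$-invariant decomposition with $\zg\neq0$. Let $0\neq\gamma\in\ag$, and put $\kappa=|\gamma|^2$ and $S=S(\gamma)/\kappa$. Assume that:
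\begin{itemize}
\item[(i)] $\ug$ is an ideal, $\mg$ and $\ngo'=\zg\oplus\vg\oplus\mg$ are subalgebras, $[\zg,\ngo']=0$, and $[\mg,\ngo']\perp\zg$.
\item[(ii)] $S(A)=\la\gamma,A\ra$ on $\zg$ for all $A\in\ag$, and $j(Z)^2=-\kappa|Z|^2I$ on $\vg$ for all $Z\in\zg$.
\item[(iii)] $S$ is traceless on $\ug$ and on $\mg$.
\end{itemize}
Then $S=\frac12$ on $\vg$ and $S=0$ on $\mg$. Moreover, the action of $\vg\oplus\zg$ on $\ug$ satisfies {\rm(B2)} and {\rm(B3)}.
\end{proposition}

\begin{proof}
Let $\rho$ be the action of $\ngo'$ on $\ug$. Choose orthonormal bases $Z_1,\dots,Z_d$ of $\zg$ and $X_1,\dots,X_{2l}$ of $\vg$, and set
\[
h=\tr (S|_\ug)^2,\qquad \delta=\tr\big(S|_\vg-\tfrac12 I\big)^2+\tr (S|_\mg)^2,\qquad \nu=2\kappa(h+\delta).
\]
We must show that $\delta=0$. By (iii) and \eqref{trace}, $\tr S=d+l$ and $\tr S^2=d+\frac l2+\delta+h$. Using (B1) we get
\begin{equation}\label{basic}
\la\gamma,H_0\ra=\kappa(d+l),\qquad \nu=2-\kappa(2d+l).
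\end{equation}
We now apply \eqref{ein} in three ways.

\smallskip
\emph{Step 1.} Let $Z\in\zg$ be a unit vector, and put $B_Z=\sum_b[X_b,j(Z)X_b]$. By (ii), the $\zg$-component of $B_Z$ is $2l\kappa Z$. By (i), \eqref{ric} and \eqref{ein}, every $Y\in\ngo'$ satisfies
\[
\tfrac14\la B_Z,Y\ra-\tfrac12\la\rho Z,\rho Y\ra=\big(\kappa(d+l)-1\big)\la Z,Y\ra.
\]
Taking $Y=Z$ gives $|\rho Z|^2=\nu$. Taking $Y=B_Z-2l\kappa Z$ gives $\la\rho Z,\rho Y\ra=\frac12|Y|^2$. Thus
\begin{equation}\label{s1}
|\rho Z|^2=\nu,\qquad\la\rho B_Z,\rho Z\ra\geq2l\kappa\nu.
\end{equation}

\emph{Step 2.} Let $E$ be equal to $2$ on $\zg$, $1$ on $\vg$, and $0$ on $\ug\oplus\mg$. In an adapted orthonormal basis with $Ee_p=\epsilon_pe_p$, formula \eqref{mm} reads
\[
\la\Ric_\ngo,E\ra=\tfrac14\sum_{p,q,r}(\epsilon_r-\epsilon_p-\epsilon_q)\la[e_p,e_q],e_r\ra^2.
\]
The terms involving $\ug$ add up to $-\frac12\sum_b|\rho X_b|^2-d\nu$. Among the others, a positive coefficient occurs only for the components $\mg\times\mg\to\vg\oplus\zg$ and $\mg\times\vg\to\zg$, and these vanish by (i). On the other hand, \eqref{ein}, \eqref{trace} and \eqref{basic} give
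\[
\la\Ric_\ngo,E\ra=-2(d+l)+(2d+l)\kappa(d+l)=-(d+l)\nu.
\]
Therefore
\begin{equation}\label{s2}
\sum_b|\rho X_b|^2\leq2l\nu.
\end{equation}

\emph{Step 3.} Put $F_a=(\rho Z_a)^t$ and $T_a=[\rho Z_a,F_a]$. By \eqref{ric}, the restriction of $\Ric_\ngo$ to $\ug$ is $\Ric_\ug+\frac12\sum_e[\rho e,(\rho e)^t]$, where $e$ runs over an orthonormal basis of $\ngo'$. We pair this with $T_a$. Since $\rho Z_a$ is a derivation of $\ug$ commuting with $\rho(\ngo')$, \eqref{der} and \eqref{comm} yield
\begin{equation}\label{s3}
\sum_e|[F_a,\rho e]|^2\leq2\la-I+S(H_0),T_a\ra=2\kappa(d+l)\nu.
\end{equation}

\emph{Step 4.} Consider the non-negative number
\[
\Sigma=\Big|\sum_aT_a-2d\kappa\,S|_\ug\Big|^2+\sum_{a,b}\big|[F_a,\rho X_b]-\rho(j(Z_a)X_b)^t\big|^2.
\]
By \eqref{comm}, $|\sum_a T_a|^2=\sum_{a,a'}|[F_a,\rho Z_{a'}]|^2$ and $\la T_a,S|_\ug\ra=\nu$. Also,
\begin{equation}\label{cross}
\la[F_a,\rho X],(\rho Y)^t\ra=\la\rho[X,Y],\rho Z_a\ra,\qquad X,Y\in\vg.
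\end{equation}
Expanding the squares and using that $j(Z_a)/\sqrt\kappa$ is orthogonal, we obtain
\[
\Sigma\leq\sum_{a,e}|[F_a,\rho e]|^2-4d^2\kappa\nu+4d^2\kappa^2h-2\sum_a\la\rho B_{Z_a},\rho Z_a\ra+d\kappa\sum_b|\rho X_b|^2.
\]
Now \eqref{s1}, \eqref{s2} and \eqref{s3} give
\[
\Sigma\leq2d(d+l)\kappa\nu-4d^2\kappa\nu+4d^2\kappa^2h-4dl\kappa\nu+2dl\kappa\nu=-4d^2\kappa^2\delta.
\]
Hence $\delta=0$ and $\Sigma=0$. This proves the claim about $S$, and also (B2).

It follows that $[\vg,\vg]\subset\zg$, so $[X,j(Z_a)X]=\kappa Z_a$ for every unit vector $X\in\vg$. Since $[F_a,\rho X]=\rho(j(Z_a)X)^t$, formula \eqref{cross} gives $|\rho(j(Z_a)X)|^2=\kappa\nu$. Thus $|\rho X|^2=\nu|X|^2$ on $\vg$, and the same holds on $\zg$ by \eqref{s1}. Finally, $\rho(\vg)\perp\rho(\zg)$, as these lie in different eigenspaces of $[S,\cdot]$. This proves (B3).
\end{proof}

\begin{proposition}\label{bal}
A tower satisfies $\Ric=-g$ if and only if it is balanced.
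\end{proposition}

\begin{proof}
Assume that $\Ric=-g$. Then (B1) holds by Theorem \ref{HL}. By Section \ref{towers}, Proposition \ref{key} applies to $\ngo_{<i}\oplus\zg_i\oplus\vg_i\oplus\ngo_{>i}$, and it gives (B2) and (B3).

Conversely, let the tower be balanced. We have to check \eqref{ein}. Fix $i$ and use the notation of the previous proof, with $\ug=\ngo_{<i}$, $\delta=0$ and $\nu=2\kappa h$. Pairing (B2) with $S$ shows that the constant in (B3) is $|\rho X|^2=\nu$.

Let $X\in\vg_i$ be a unit vector. By \eqref{comm} and (B2), $\sum_a|[F_a,\rho X]|^2=d\kappa\nu$. Together with \eqref{cross}, this gives
\[
\sum_a\big|[F_a,\rho X]-\rho(j(Z_a)X)^t\big|^2=d\kappa\nu-2d\kappa\nu+d\kappa\nu=0.
\]
So for $Y=j(Z_a)X$ we have $[F_a,\rho X]=(\rho Y)^t$ and $[F_a,\rho Y]=-\kappa(\rho X)^t$. Applying $[F_a,\cdot]$ to $[\rho X,\rho Y]=\kappa\rho Z_a$, we find
\[
\kappa T_a=[\rho Y,(\rho Y)^t]+\kappa[\rho X,(\rho X)^t].
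\]
Summing over a basis gives $\sum_b[\rho X_b,(\rho X_b)^t]=lT_a$. By (B2), if $e$ runs over an orthonormal basis of $\ngo_i$, then
\begin{equation}\label{harm}
\tfrac12\sum_e[\rho_ie,(\rho_ie)^t]=(d_i+l_i)S(\gamma_i)\qquad\text{on }\ngo_{<i}.
\end{equation}

The operator $\Ric_\ngo$ commutes with $S(\ag)$, so it preserves each $\vg_i$ and each $\zg_i$. By \eqref{ric}, \eqref{brackets} and \eqref{harm},
\[
\Ric_\ngo|_{\ngo_i}=\Ric_{\ngo_i}-\tfrac\nu2I+\sum_{p>i}(d_p+l_p)S(\gamma_p)|_{\ngo_i}.
\]
In view of \eqref{H0} and (T2), this means that on $\ngo_i$
\[
\Ric_\ngo-S(H_0)=\Ric_{\ngo_i}-\kappa hI-(d+l)\kappa S.
\]
By (T3), $\Ric_{\ngo_i}$ equals $-d\kappa/2$ on $\vg_i$ and $l\kappa/2$ on $\zg_i$. On both subspaces the right-hand side is therefore $-\kappa(d+\frac l2+h)=-\kappa\tr S^2$, which is $-1$ by (B1).
\end{proof}

\section{Proof of Theorem \ref{main}: the symplectic form}\label{sec-symp}

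For a tower we put $\ag_i=\mathrm{span}(\gamma_i,\theta_i)$ and $\bg_i=\ag_i\oplus\ngo_i$, so that $\rg=\ag_0\oplus\bg_1\oplus\dots\oplus\bg_k$. Each $\bg_i$ has even dimension.

\subsection{Sufficiency}

The form \eqref{omega} is closed, because its first summand is exact and $\omega_0$ vanishes on $[\rg,\rg]$. By (T1) and \eqref{brackets}, the form $\la\zeta_i,[\cdot,\cdot]\ra$ only pairs $\vg_i$ with itself and $\ag_i$ with $\zg_i$. On $\vg_i$ it is represented by $j(\zeta_i)$, which is an orthogonal complex structure. On $\ag_i$ it is represented by $A\mapsto(\ad A)^t\zeta_i$, which is an isometry onto $\zg_i$ by (T1). Hence the structure is almost K\"ahler. If the tower is balanced, then $\Ric=-g$ by Proposition \ref{bal}.

\subsection{Necessity}

By Lemma \ref{solv} and Theorem \ref{HL}, we may start from an admissible algebra $\rg$ with $\Ric=-g$ and a closed form $\omega=\la J\cdot,\cdot\ra$. Closedness implies
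\begin{equation}\label{closed}
\omega([A,X],Y)+\omega(X,[A,Y])=\la JA,[X,Y]\ra,\qquad A\in\ag,\quad X,Y\in\rg.
\end{equation}

We build the tower by induction. Assume that for some $p\geq0$ we have an orthogonal decomposition into $J$-invariant and $\ad(\ag)$-invariant subspaces
\[
\rg=\bg_1\oplus\dots\oplus\bg_p\oplus\rg',\qquad\rg'=\ag'\oplus\ngo',\qquad \ag'\subset\ag,\quad\ngo'\subset\ngo,
\]
with the following properties:
\begin{itemize}
\item $\ug=\ngo_1\oplus\dots\oplus\ngo_p$ is an ideal and $\ngo'$ is a subalgebra.
\item For $i\leq p$, conditions (T1)--(T3) hold and $S(\gamma_i)$ vanishes on $\ngo'$.
\item For $i\leq p$, $\omega=\la\zeta_i,[\cdot,\cdot]\ra$ on $\bg_i$, for some $\zeta_i\in\zg_i$ of length $1/|\gamma_i|$.
\end{itemize}
If $\ngo'=0$, then $\rg$ is a tower, $\omega$ is given by \eqref{omega}, and Proposition \ref{bal} finishes the proof. So suppose that $\ngo'\neq0$.

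\subsubsection{The subspace $\zg$}

Let $\zg$ be a minimal nonzero $\ad(\ag)$-invariant subspace of the center of $\ngo'$. It has dimension $d\in\{1,2\}$, and $A$ acts on it as $\la\gamma,A\ra+\sqrt{-1}\la\theta,A\ra$, where $\gamma\neq0$, and $\theta=0$ if $d=1$.

By \eqref{closed}, the pairing $\omega|_{\zg\times\ngo'}$ is annihilated by $\ad H_0$. All eigenvalues of $\ad H_0$ on $\zg\otimes\ngo'$ have positive real part, so this pairing vanishes. Hence $J\zg\subset\ag'$.

Another instance of \eqref{closed} is
\begin{equation}\label{AA}
\omega(A,[A',Z])=\omega(A',[A,Z]),\qquad A,A'\in\ag,\quad Z\in\zg.
\end{equation}
It gives $\omega(A,Z)=\omega\big(H_0,\ad A\,(\ad H_0)^{-1}Z\big)$. Thus any $A$ orthogonal to $\gamma$ and $\theta$ is orthogonal to $J\zg$, and by dimension $J\zg=\mathrm{span}(\gamma,\theta)$. The same formula shows that, for $A\in J\zg$, $|A|^2=|JA|^2$ is a fixed multiple of $\la\gamma,A\ra^2+\la\theta,A\ra^2$. When $d=2$ this means that $\gamma\perp\theta$ and $|\gamma|=|\theta|$, so (T1) holds.

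Put $\kappa=|\gamma|^2$, $H=\gamma/\kappa$ and $\zeta=JH\in\zg$. Then $|\zeta|=1/|\gamma|$ and $\ad H=I$ on $\zg$. By \eqref{AA},
\begin{equation}\label{az}
\omega(A,Z)=\la\zeta,[A,Z]\ra,\qquad A\in\ag,\quad Z\in\zg.
\end{equation}

\subsubsection{The subspace $\vg$}

Let $W$ be the orthogonal complement of $\zg\oplus J\zg$ in $\rg'$. It is invariant under $J$ and $\ad(\ag)$. On $\Lambda^2W^*$ consider the commuting normal operators
\[
D_A\eta=\eta([A,\cdot],\cdot)+\eta(\cdot,[A,\cdot]).
\]
Let $\eta_1=\la\zeta,[\cdot,\cdot]\ra|_W$ and $\eta_0=\omega|_W-\eta_1$. We have $D_H\eta_1=\eta_1$, and $D_H(\omega|_W)=\eta_1$ by \eqref{closed}. Hence $D_H\eta_0=0$. By normality, $\eta_1$ and $\eta_0$ are eigenvectors of the symmetric part of $D_H$, with the same eigenvalues. Write $\eta_i=\la J_i\cdot,\cdot\ra$, and let $S=S(H)$, extended by zero on $\ag$. Then
\[
SJ_1+J_1S=J_1,\qquad SJ_0+J_0S=0.
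\]
So $J_1J_0$, $J_0J_1$ and $J_0^2+J_1^2$ lie in the eigenspaces of $[S,\cdot]$ for $1$, $-1$ and $0$, respectively. Their sum is $J^2=-I$, and therefore $J_1J_0=J_0J_1=0$. We obtain an orthogonal $J$-invariant decomposition
\[
W=\vg\oplus\wg,\qquad\vg=\ker J_0,\quad\wg=\ker J_1.
\]

This decomposition is $\ad(\ag)$-invariant. Indeed, if $A\in J\zg$, then $D_A(\omega|_W)=\la JA,[\cdot,\cdot]\ra$ is fixed by $D_H$. Hence $D_A\eta_0=0$, and $\ad A$ preserves $\vg$. If $A\perp J\zg$, then $\ad A$ vanishes on $\zg$. Hence $D_A\eta_1=0$, and $\ad A$ preserves $\wg$. In both cases normality takes care of the other summand.

Since $[\ag,W]\subset W\perp\zeta$, we have $\ag\cap W\subset\wg$. Thus $\ngo'=\zg\oplus\vg\oplus\mg$, where $\mg=\wg\cap\ngo$.

\subsubsection{Conclusion}

We verify the hypotheses of Proposition \ref{key}.

The vectors of $\zg$ orthogonal to $[\mg,\ngo']$ form an $\ad(\ag)$-invariant subspace containing $\zeta$. By minimality, $[\mg,\ngo']\perp\zg$. Moreover, $\mg\oplus\zg=\{X\in\ngo':[X,\ngo']\perp\zeta\}$ is a coadjoint stabilizer, hence a subalgebra. So $\mg$ is a subalgebra, and (i) holds.

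On $\vg$ we have $j(\zeta)=J$, so $j(\zeta)^2=-\kappa|\zeta|^2I$. If $d=2$, the orthogonal automorphisms $\exp tK(\theta)$ preserve $\vg$ and rotate $\zg$. This gives (ii).

Finally, $S$ is traceless on $\ug$ by \eqref{trace}, since $\gamma\perp\gamma_1,\dots,\gamma_p$. It is traceless on $\mg$ because it anticommutes with $J$ on $\wg$ and vanishes on $\ag$. This is (iii).

Proposition \ref{key} now shows that $S=\frac12$ on $\vg$ and $S=0$ on $\mg$. In particular $\ug\oplus\vg\oplus\zg$ is an ideal. Set $\bg_{p+1}=J\zg\oplus\vg\oplus\zg$ and replace $\rg'$ by $\wg$. By \eqref{az} and the definition of $\vg$, we have $\omega=\la\zeta,[\cdot,\cdot]\ra$ on $\bg_{p+1}$. This completes the induction and the proof of Theorem \ref{main}. \qed

\begin{remark}\label{real}
If all $d_i=1$, then $K(\ag)$ vanishes on the $\zg_i$ and preserves $\omega$. Passing to the real part then does not change the almost K\"ahler manifold. For $d_i=2$ the skew-symmetric parts are essential. The simplest block $\bg_i$ of this kind, with $\vg_i=0$, is an almost K\"ahler structure on $\RR H^3\times\RR$; compare Oguro and Sekigawa \cite{OS}.
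\end{remark}

\section{Proof of Theorem \ref{mainsym}: symmetric spaces}\label{sec-sym}

Let $\ggo$ be the Lie algebra of isometries of $M$, $\sigma$ a Cartan involution, and $\sg=\ag\oplus\bigoplus_{\alpha\in\Delta^+}\ggo_\alpha$ an Iwasawa subalgebra. For a suitable invariant form $B$, the metric of $\sg$ is $B$ on $\ag$ and $-\frac12B(\cdot,\sigma\cdot)$ on $\ngo$. We view restricted roots as elements of $\ag$.

Recall Kostant's cascade \cite{Kos}. Starting from $\Delta_1=\Delta$, one takes the highest root $\beta_i$ of an irreducible component of $\Delta_i$, and sets $\Delta_{i+1}=\Delta_i\cap\beta_i^\perp$, until no roots are left. The set $\{\beta_1,\dots,\beta_k\}$ does not depend on the choices, and $\beta_i\pm\beta_p$ is not a root for $i\neq p$. Define
\[
e=\dim\ag-\sum_i\dim\ggo_{\beta_i}.
\]
This number is additive over the simple factors. We claim that $M$ has a homogeneous almost K\"ahler structure if and only if
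\begin{equation}\label{crit}
\dim\ggo_{\beta_i}\leq2\ \text{ for all }i,\qquad\text{and}\qquad e\in\{0,2,4,\dots\}.
\end{equation}

\subsection{Necessity}

Theorem \ref{main} provides a tower whose real part is $\sg$. By (T1) and (T2), $\gamma_1$ is a dominant root and $\zg_1=\ggo_{\gamma_1}$. Also, $\la\alpha,\gamma_1\ra\leq\frac12|\gamma_1|^2$ for every other positive root $\alpha$. Dominance implies that the highest root $\beta$ of the component of $\gamma_1$ satisfies $\la\beta,\gamma_1\ra\geq|\gamma_1|^2$. Hence $\gamma_1=\beta$.

Now $\ngo_{\geq2}$ is the sum of the positive root spaces with $\alpha\perp\gamma_1$, and the argument can be repeated. So the $\gamma_i$ form the cascade, $d_i=\dim\ggo_{\gamma_i}$ and $e=\dim\ag_0$. This gives \eqref{crit}.

\subsection{Sufficiency}

Assume \eqref{crit}. Let $\gamma_i=\beta_i$ and $\zg_i=\ggo_{\beta_i}$. Let $\vg_i$ be the sum of the $\ggo_\alpha$ with $\alpha\in\Delta_i$ and $\la\alpha,\beta_i\ra=\frac12|\beta_i|^2$. Then (T2) holds because $\beta_i$ is a highest root.

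Condition (T3) is a standard computation (compare \cite{Kor}). For $Z\in\zg_i$ and $X\in\vg_i$, the invariance of $B$ gives $j(Z)X=[Z,\sigma X]$. Since $[Z,X]=0$ and $[Z,\sigma Z]=-2|Z|^2\beta_i$, we get
\[
j(Z)^2X=[[Z,\sigma Z],X]=-|\beta_i|^2|Z|^2X.
\]

It remains to arrange (T1). If $d_i=2$, take an orthonormal basis $Z,Z'$ of $\zg_i$, and put $K_i=[Z,\sigma Z']/(2|\beta_i|^2)$. This element centralizes $\ag$ and is $B$-orthogonal to it, so it acts skew-symmetrically on each root space. It satisfies $[K_i,Z']=-Z$. For $p\neq i$ it commutes with $\ggo_{\pm\beta_p}$, hence also with $K_p$ when $d_p=2$.

As $e\geq0$, we can choose for these indices vectors $\theta_i\in\ag$ of length $|\beta_i|$, orthogonal to each other and to the cascade. Let $A\in\ag$ act on $\ngo$ by $\ad A+\sum_i\la\theta_i,A\ra\ad K_i$. The result is a tower with real part $\sg$ and with $\dim\ag_0=e$ even. Then \eqref{omega} is the required structure.

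\subsection{The table}

We use the restricted root systems and multiplicities listed in \cite[Ch.~X]{Hel}.

A reduced irreducible system of rank $r$ has a cascade of length $k=r$, with three exceptions: $k=\lfloor(r+1)/2\rfloor$ for $A_r$, $k=r-1$ for $D_r$ with $r$ odd, and $k=4$ for $E_6$. Split groups have $e=r-k$, and complex groups have $e=r-2k$.

For the types $C_r$, $BC_r$ and $F_4$, the cascade consists of $r$ roots of maximal length. These have multiplicity $1$ for the Hermitian groups and for $E_{6(2)}$, $E_{7(-5)}$ and $E_{8(-24)}$. They have multiplicity $3$ for $\mathrm{Sp}(p,q)$ and $7$ for $F_{4(-20)}$.

For $\SO_0(p,q)$ with $p<q$, the cascade is $\epsilon_1\pm\epsilon_2$, $\epsilon_3\pm\epsilon_4,\dots$, all of multiplicity $1$. When $p$ is odd it ends with $\epsilon_p$, of multiplicity $q-p$.

The remaining groups are $\Sl_n(\mathbb H)$ and $E_{6(-26)}$, whose multiplicities are $4$ and $8$. This yields Table \ref{ta}, and Theorem \ref{mainsym} follows. \qed

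\section{Proof of Corollaries \ref{correg} and \ref{corhol}}\label{sec-cor}

\subsection{Negative curvature}

The subalgebra $\ag$ is tangent to a flat totally geodesic submanifold, so $\dim\ag=1$. Then $k=1$, $d_1=1$ and $\ag_0=0$. By Remark \ref{real} we may assume that $K(\ag)=0$. Now (T2), (T3) and \eqref{omega} describe the usual solvable model of $\CC H^{l_1+1}$ with its K\"ahler form. This proves Corollary \ref{correg}, (i).

\subsection{$\dim M\leq6$}

By the discussion in Section \ref{int} we may assume that $\Ric=-g$, and by the previous paragraph that $\dim\ag\geq2$. Put $L=\sum l_i$, so that
\[
\dim M=2L+2\textstyle\sum d_i+\dim\ag_0.
\]
Note that $A\mapsto S(A)$ is injective by (B1). If $L=0$, it follows that the $\gamma_i$ span $\ag$, and $M$ is a K\"ahler product of hyperbolic planes.

Otherwise $L=1$. The block with $l_i=1$ has $d_i=1$, since (T3) with $d_i=2$ forces $l_i$ to be even. The case $k=1$, $\dim\ag_0=2$ cannot occur, because commuting traceless symmetric maps of $\RR^2$ are linearly dependent. So $k=2$, $d_1=d_2=1$ and $\ag_0=0$, and we may assume that $K(\ag)=0$.

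If $\rho_2=0$, then $S(\gamma_2)$ vanishes on $\ngo_1$ by (B2), and $M$ is the K\"ahler product $\CC H^2\times\CC H^1$. If $\rho_2\neq0$, then $\vg_1=\RR^2$, and by (B2) it is the standard representation of $\mathfrak{sl}_2(\RR)$. The lengths $|\gamma_i|$ are fixed by (B1), so there is only one such metric Lie algebra. It belongs to $\SO_0(2,3)/\SO(2)\times\SO(3)$, since this Hermitian symmetric space has not appeared in the other cases. This proves Corollary \ref{correg}, (ii).

\subsection{Generic holonomy}

Let $V$ be the irreducible representation of $\mathfrak{sl}_2(\RR)$ of dimension $2m$. Choose an inner product for which a standard triple acts by $x$, $x^t$ and $y=[x,x^t]$, with $[y,x]=2x$. An invariant symplectic form on $V$ is $\la J_V\cdot,\cdot\ra$ for some skew-symmetric $J_V$. Since $J_V^2$ commutes with the representation, we may scale so that $J_V^2=-I$. Put
\[
\kappa_1=(1+\tfrac m2)^{-1},\qquad\kappa_2=(1+\tfrac14\tr y^2)^{-1}.
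\]

Define a metric Lie algebra as the orthogonal sum $\rg=\RR H_1\oplus\RR H_2\oplus V\oplus\RR Z_1\oplus\RR Z_2$, with $|H_i|^2=1/\kappa_i$ and $|Z_i|=1$. The nonzero brackets are, for $X,Y\in V$,
\begin{gather*}
[H_i,Z_i]=Z_i,\qquad[H_1,X]=\tfrac12X,\qquad[H_2,X]=\tfrac12yX,\\
[Z_2,X]=\sqrt{\kappa_2}\,xX,\qquad[X,Y]=\sqrt{\kappa_1}\,\la J_VX,Y\ra Z_1.
\end{gather*}
This is a balanced tower, with $\gamma_i=\kappa_iH_i$, $\zg_i=\RR Z_i$, $\vg_1=V$ and $\vg_2=0$. By Theorem \ref{main}, it defines a homogeneous almost K\"ahler Einstein manifold $M$ of dimension $n=2m+4$.

The algebra $\rg$ is completely solvable, with $\dim\ag=2$. It has the $2m+2$ roots
\[
\gamma_1,\qquad\gamma_2,\qquad\tfrac12(\gamma_1+t\gamma_2),\quad t=\pm1,\pm3,\dots,\pm(2m-1).
\]
They do not split into two mutually orthogonal sets, so $M$ is irreducible by the uniqueness of the completely solvable model.

Now let $m\geq3$ be odd. An Iwasawa algebra of rank two has at most six roots, so $M$ is not symmetric. If $M$ had a parallel complex structure, it would be unique up to sign, because $M$ is irreducible and not Ricci-flat. It would then be left-invariant, and $\rg$ would be a normal $j$-algebra of rank two. Such an algebra also has at most six roots \cite{PS}, so $M$ is not K\"ahler. Since $n\equiv2\pmod4$, Berger's list (see \cite[Ch.~10]{Bes}) leaves $\SO(n)$ as the only possible holonomy group. This proves Corollary \ref{corhol}. \qed

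\end{document}
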